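# The non-commutative Chern–Weil theorem from Euler's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev and Meinrenken proved that the symmetrized Chern–Weil map into a possibly non-commutative $\mathfrak g$-differential algebra is a morphism of $\mathfrak g$-differential spaces. They also proved that on basic cohomology it is multiplicative and independent of the connection. We derive these statements, together with their rigidity theorem and multiplicativity up to homotopy, from one commutator computation. The connection defines an Euler operator on the space of linear maps out of the Weil algebra. This operator kills the symmetrization map and is invertible on maps that vanish at the unit.

## 1. The theorem

We work with super vector spaces over a field $\mathbb F$ of characteristic $0$. Formulas are written for homogeneous elements, and $|\cdot|$ denotes parity. If an operator named $P$ acts on both the source and the target of a linear map $f$, we put
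$$[P,f]=P\circ f-(-1)^{|P||f|}f\circ P .$$

Let $\mathfrak g$ be a finite-dimensional Lie algebra. A *$\mathfrak g$-differential space* is a super vector space with odd operators $d,\iota_\xi$ and even operators $L_\xi$, linear in $\xi\in\mathfrak g$, such that
$$d^2=0,\qquad [d,\iota_\xi]=L_\xi,\qquad [d,L_\xi]=0,$$
$$[\iota_\xi,\iota_\eta]=0,\qquad [L_\xi,\iota_\eta]=\iota_{[\xi,\eta]},\qquad [L_\xi,L_\eta]=L_{[\xi,\eta]}.$$
The letter $D$ stands for any of $d,\iota_\xi,L_\xi$. On a tensor product, $D$ acts by the Leibniz rule. An element is *basic* if all $\iota_\xi$ and $L_\xi$ kill it.

A *morphism* is an even linear map $f$ with $[D,f]=0$ for all $D$. A *$\mathfrak g$-homotopy* between morphisms $f_0,f_1$ is an odd linear map $h$ with
$$[d,h]=f_0-f_1,\qquad [\iota_\xi,h]=[L_\xi,h]=0 .$$
Such an $h$ takes basic elements to basic elements, so $f_0$ and $f_1$ induce the same map on basic cohomology.

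A *$\mathfrak g$-differential algebra* is a unital associative superalgebra that is a $\mathfrak g$-differential space on which each $D$ is a derivation. It need not be commutative.

Fix a basis $(x^a)$ of $\mathfrak g^*$. For $\xi\in\mathfrak g$, define scalars $\xi^a$ and $\ell^a_b=\ell^a_b(\xi)$ by $\xi^a=x^a(\xi)$ and $-x^a\circ\operatorname{ad}_\xi=\sum_b\ell^a_b x^b$. The *Weil algebra* $W$ is the free supercommutative algebra on odd generators $x^a$ and even generators $y^a$, with
$$dx^a=y^a,\quad dy^a=0,\quad \iota_\xi x^a=\xi^a,\quad \iota_\xi y^a=L_\xi x^a=\sum_b\ell^a_b x^b,\quad L_\xi y^a=\sum_b\ell^a_b y^b .$$
Let $W_n$ be the span of the products of $n$ generators. Classically, $H(W_{\rm basic})=W_{\rm basic}\cong(S\mathfrak g^*)_{\rm inv}$ as algebras, by evaluating invariant polynomials on the curvature [C1]. We use this fact only to name the source of the map in (c) below.

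A *connection* on a $\mathfrak g$-differential algebra $A$ is a family of odd elements $\theta^a\in A$ with
$$\iota_\xi\theta^a=\xi^a,\qquad L_\xi\theta^a=\sum_b\ell^a_b\theta^b .$$
The *Chern–Weil map* $c^\theta:W\to A$ sends $1,x^a,y^a$ to $1,\theta^a,d\theta^a$. On products of generators it is defined by symmetrization, with Koszul signs:
$$c^\theta(z_1\cdots z_n)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\pm\, c^\theta(z_{\sigma(1)})\cdots c^\theta(z_{\sigma(n)}).$$

**Theorem.** *Let $A$ be a $\mathfrak g$-differential algebra with a connection $\theta$.*

**(a)** *The map $c^\theta$ is a morphism of $\mathfrak g$-differential spaces.*

**(b)** *For any $\mathfrak g$-differential space $E$, two morphisms $W\otimes E\to A$ that agree on $1\otimes E$ are $\mathfrak g$-homotopic. In particular, two morphisms $W\to A$ that agree on $1$ are $\mathfrak g$-homotopic.*

**(c)** *Let $c:W\to A$ be any morphism with $c(1)=1$, for example $c^\theta$. Then $u\otimes v\mapsto c(u)c(v)$ and $u\otimes v\mapsto c(uv)$ are $\mathfrak g$-homotopic. The induced map $(S\mathfrak g^*)_{\rm inv}\to H(A_{\rm basic})$ is an algebra homomorphism. It is independent of $c$, and hence of $\theta$.*

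Parts (a) and (c) contain the main theorem, Theorem A, of Alekseev and Meinrenken [AM]. Part (b) with $E=\mathbb F$ is their Rigidity Theorem 3.2. The homotopy in (c) is their Corollary 3.11 for the Weil algebra. Numbers refer to the 2003 preprint.

## 2. Earlier proofs, and what is new

For commutative $A$, Theorem A is Cartan's algebraic Chern–Weil theorem [C1, C2]. I know two routes to the general case. Both first prove (a) separately, by passing through the tensor algebra.

**Convolution.** The proof in [AM] uses a one-parameter deformation of the contractions of $W$, the coproduct of $W$, and inversion in the convolution algebra of maps $W\to A$. The homotopy in (c) is then obtained from the theory of algebras of Weil type, which uses the Kalkman transformation and a perturbation argument. Yamasaki [Y] reports a gap in the preprint's proof of rigidity, and a repair found jointly with Hashimoto.

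**The tensor Weil algebra.** The shortest earlier proof I know is in Meinrenken's book [M, Ch. 6]. Kricker [K] gives a diagrammatic version of this route. It uses the free associative analogue $\widetilde W$ of $W$, in three steps.

1. Two connections give homotopic maps out of $\widetilde W$, by interpolating over $\mathbb F[t,dt]$ and integrating.
2. Applied to the two connections on $\widetilde W\otimes W$, this shows that symmetrization is a homotopy inverse of the algebra map $\widetilde W\to W$.
3. The map $c^\theta$ is factored through $\widetilde W$.

**The present proof.** The contribution of this paper is the proof in §3, which to my knowledge is new. It consists of one commutator formula and one recursion on degree. It uses no tensor algebra, coproduct, deformation, path of connections or integration, and it does not invoke the commutative Chern–Weil theorem.

The main observation is that symmetrization solves an Euler equation $Nc=0$, where $N$ is the same operator whose inverse produces the homotopies. So one lemma gives both (a) and (b). The extra space $E$ in (b) requires no extra work, and it gives the homotopy in (c) at once.

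Several ingredients are borrowed. Working in $\operatorname{Hom}(W,A)$ and deducing multiplicativity from rigidity are ideas of [AM]. Our operator $K$ is the Koszul derivation $\sum_a x^a\,\partial/\partial y^a$ with $x^a$ replaced by "$x^a-\theta^a$". Using the difference of two connections in this way is the classical idea behind transgression, and behind Cartan's theorem on $W\otimes A$ for commutative $A$ ([C2]; see also [N]). Here the difference acts on linear maps, where commutativity plays no role.

The applications in [AM] (Theorems B–G) and the results on general algebras of Weil type are not reproved here.

## 3. The proof

Let $\mathcal H$ be the super vector space of all linear maps $W\otimes E\to A$. By the Jacobi identity, it is a $\mathfrak g$-differential space under the operators $\widehat Df=[D,f]$. Let $\mathcal H_0$ be the subspace of maps that vanish on $1\otimes E$. Each $\widehat D$ preserves $\mathcal H_0$, because $D$ preserves $1\otimes E$.

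Let $x^a,y^a$ act on $W\otimes E$ by left multiplication, and on $A$ by left multiplication by $\theta^a,d\theta^a$. On both spaces,
$$[d,x^a]=y^a,\qquad [\iota_\xi,x^a]=\xi^a,\qquad [L_\xi,x^a]=\sum_b\ell^a_b\,x^b. \tag{1}$$
Let $\partial_{x^a},\partial_{y^a}$ be the left partial derivatives of $W$, acting on the first factor of $W\otimes E$. Evaluating on the generators of $W$ gives
$$[d,\partial_{y^a}]=-\partial_{x^a},\qquad [\iota_\xi,\partial_{y^a}]=0,\qquad [L_\xi,\partial_{y^a}]=-\sum_b\ell^b_a\,\partial_{y^b}. \tag{2}$$

Define an odd operator $K$ and an even operator $N$ on $\mathcal H$ by
$$Kf=-\sum_a\,[x^a,f]\circ\partial_{y^a},\qquad N=\widehat dK+K\widehat d .$$

**Lemma.**

1. *$K$ supercommutes with $\widehat\iota_\xi$ and $\widehat L_\xi$, and $N$ commutes with every $\widehat D$.*
2. *For $v\in W_n\otimes E$,*
$$(Nf)(v)=n\,f(v)-\sum_a\Big((d\theta^a)\,f(\partial_{y^a}v)+(-1)^{|f|}\,\theta^a f(\partial_{x^a}v)\Big). \tag{3}$$
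3. *$N$ restricts to a bijection of $\mathcal H_0$.*

*Proof.* The Leibniz and Jacobi identities for supercommutators give
$$[\widehat D,K]f=-\sum_a\Big(\big[[D,x^a],f\big]\circ\partial_{y^a}+(-1)^{|D|(|f|+1)}\,[x^a,f]\circ[D,\partial_{y^a}]\Big). \tag{4}$$
Substitute (1) and (2). For $D=\iota_\xi$ both terms vanish, the first because $\xi^a$ is a scalar. For $D=L_\xi$ the two resulting double sums cancel on exchanging $a$ and $b$. The Jacobi identity now gives
$$[\widehat\iota_\xi,N]=[\widehat L_\xi,K]-[\widehat d,[\widehat\iota_\xi,K]]=0,\qquad [\widehat L_\xi,N]=[\widehat d,[\widehat L_\xi,K]]=0 .$$
Also $[\widehat d,N]=0$, since $\widehat d^{\,2}=0$. This proves 1.

For $D=d$, formula (4) reads
$$Nf=-\sum_a\Big([y^a,f]\circ\partial_{y^a}+(-1)^{|f|}[x^a,f]\circ\partial_{x^a}\Big).$$
Expand the brackets and use Euler's identity $\sum_a(y^a\partial_{y^a}+x^a\partial_{x^a})v=nv$. This proves 2.

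By (3), $Nf$ always vanishes on $W_0\otimes E=1\otimes E$. Let $g\in\mathcal H_0$. For $n\geq1$, the equation $Nf=g$ on $W_n\otimes E$ prescribes $nf$ there in terms of $g$ and the values of $f$ on $W_{n-1}\otimes E$. Since $n$ is invertible in $\mathbb F$, there is exactly one solution $f\in\mathcal H_0$. This proves 3. ∎

**Proof of (a).** Take $E=\mathbb F$ and $c=c^\theta$. Let $w=z_1\cdots z_n$ be a product of generators. Grouping the terms of the symmetrization by their first factor gives
$$
\begin{aligned}
n\,c(w)&=\sum_{i=1}^n(-1)^{|z_i|(|z_1|+\dots+|z_{i-1}|)}\,c(z_i)\,c(z_1\cdots z_{i-1}z_{i+1}\cdots z_n)\\
&=\sum_a\Big((d\theta^a)\,c(\partial_{y^a}w)+\theta^a c(\partial_{x^a}w)\Big).
\end{aligned}
$$
By (3), this says that $Nc=0$. Hence $N\widehat Dc=\widehat DNc=0$. Moreover $\widehat Dc\in\mathcal H_0$, because $c(1)=1$ and $D$ kills the units of $W$ and $A$. Since $N$ is injective on $\mathcal H_0$, we get $\widehat Dc=0$. ∎

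**Proof of (b).** Let $f\in\mathcal H_0$ be the difference of the two morphisms. Put
$$g=N^{-1}f\in\mathcal H_0,\qquad h=Kg .$$
Every $\widehat D$ kills $f$ and commutes with $N^{-1}$ on $\mathcal H_0$, so it kills $g$. Therefore $\widehat\iota_\xi h=\widehat L_\xi h=0$, and
$$\widehat dh=Ng-K\widehat dg=f .$$
Thus $h$ is the required $\mathfrak g$-homotopy. ∎

**Proof of (c).** The two maps $W\otimes W\to A$ are morphisms, because each $D$ is a derivation of $W$ and of $A$. They agree on $1\otimes W$. So (b) with $E=W$ gives a $\mathfrak g$-homotopy $h$ between them. For basic cocycles $p,q\in W$, the element $h(p\otimes q)$ is basic, and
$$c(p)c(q)-c(pq)=d\,h(p\otimes q).$$
Hence $c$ induces an algebra homomorphism on basic cohomology. Independence of $c$ is (b) with $E=\mathbb F$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**The homotopy explicitly.** In (b), the map $g$ vanishes on $1\otimes E$. For $v\in W_n\otimes E$ with $n\ge1$,
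$$g(v)=\frac1n\Big(f(v)+\sum_a\big((d\theta^a)\,g(\partial_{y^a}v)+\theta^a g(\partial_{x^a}v)\big)\Big),$$
$$h(v)=\sum_a\big(g(x^a\partial_{y^a}v)-\theta^a g(\partial_{y^a}v)\big).$$
For example, in (c) with $c=c^\theta$ these formulas give $h(y^a\otimes y^b)=\frac12[\theta^a,d\theta^b]$. Its differential is $\frac12[d\theta^a,d\theta^b]=c(y^a)c(y^b)-c(y^ay^b)$, as it should be.

**Infinite dimension.** The proof also works for infinite-dimensional $\mathfrak g$, with $(x^a)$ any basis of $\mathfrak g^*$ and with $H(W_{\rm basic})$ as the source in (c). Every sum in §3 is finite when evaluated on a given vector.

**More general targets.** The Lemma uses nothing about $A$ beyond its $\mathfrak g$-differential structure and the relations (1). It therefore gives a sharper form of rigidity.

**Proposition.** *Let $M$ be a $\mathfrak g$-differential space with odd operators $x^a$ such that $[\iota_\xi,x^a]=\xi^a$ and $[L_\xi,x^a]=\sum_b\ell^a_bx^b$. Then $f\mapsto[f(1)]$ is a bijection from the $\mathfrak g$-homotopy classes of morphisms $W\to M$ onto $H^{\rm even}(M_{\rm basic})$.*

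*Proof.* Put $y^a=[d,x^a]$ on $M$. The Lemma holds with $E=\mathbb F$ and target $M$, with the operators $x^a,y^a$ in place of multiplication by $\theta^a,d\theta^a$.

By (3), each $m\in M$ is the value at $1$ of exactly one element of $\ker N$. So $\mathcal H=\ker N\oplus\mathcal H_0$ as $\mathfrak g$-differential spaces, and evaluation at $1$ identifies $\ker N$ with $M$. On $\mathcal H_0$, the operator $KN^{-1}$ is a $\mathfrak g$-homotopy between the identity and zero. Hence evaluation at $1$ gives $H(\mathcal H_{\rm basic})\cong H(M_{\rm basic})$. By definition, the even part of the left side is the space of $\mathfrak g$-homotopy classes of morphisms. ∎
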